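\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newtheorem{observation}[definition]{Observation}

\begin{document}
\title{The Andr\'asfai--Erd\H{o}s--S\'os theorem for $\mathcal{K}_{\ell+1}^{r}$-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph is $\mathcal{K}_{\ell+1}^r$-free if it has no $\ell+1$ vertices every two of which lie in a common edge. Our first result determines, for all $\ell\ge r\ge3$, the least constant $\alpha(\ell,r)$ such that every such hypergraph on $n$ vertices with minimum degree greater than $\alpha(\ell,r)n^{r-1}$ is $\ell$-partite. This extends the theorem of Andr\'asfai, Erd\H{o}s and S\'os to every uniformity and solves a problem of Hou, Li, Yang, Zeng and Zhang. The case $\ell=r=3$ is due to Liu, Ren and Wang.

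Our second result determines the threshold $\theta(\ell,r)$ above which a bounded number of parts suffices. For graphs the two thresholds are always different. In contrast, for large $\ell$ they are equal precisely when $6\le r\le \ell-2$. In this range the number of parts needed jumps directly from $\ell$ to unbounded.
\end{abstract}

\section{Introduction}

Let $\ell\ge r\ge2$ be integers. An $r$-uniform hypergraph, or \emph{$r$-graph}, is \emph{$k$-partite} if its vertices can be split into $k$ classes so that no edge has two vertices in one class. The \emph{minimum degree} $\delta(\mathcal H)$ is the least number of edges of $\mathcal H$ through a vertex. The family $\mathcal K_{\ell+1}^r$ consists of the $r$-graphs with at most $\binom{\ell+1}2$ edges that cover all pairs of some $(\ell+1)$-set. Mubayi~\cite{M} extended Tur\'an's theorem by proving that the largest $\mathcal K_{\ell+1}^r$-free $r$-graph on $n$ vertices is the balanced complete $\ell$-partite one.

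For graphs, the minimum degree that forces the $\ell$-partite structure is known exactly.

\begin{theorem}[Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}]\label{thm:AES}
If an $n$-vertex graph is $K_{\ell+1}$-free and has minimum degree greater than $\frac{3\ell-4}{3\ell-1}n$, then it is $\ell$-partite.
\end{theorem}

The bound is attained by a regular blowup of the join $C_5\vee K_{\ell-2}$. For $r\ge3$, Liu, Mubayi and Reiher~\cite{LMR} proved that, for some $\varepsilon>0$ and all large $n$, every $\mathcal K_{\ell+1}^r$-free $r$-graph with
\[
\delta(\mathcal H)>\left(\binom{\ell-1}{r-1}\ell^{1-r}-\varepsilon\right)n^{r-1}
\]
is $\ell$-partite. Hou, Li, Yang, Zeng and Zhang~\cite{HLYZZ} derived an explicit $\varepsilon$ from Theorem~\ref{thm:AES} and asked for the largest possible one~\cite[Problem 5.3]{HLYZZ}. General criteria for this kind of stability are now available~\cite{HLZ}, as are sharp results for positive co-degree~\cite{HLYZZ,LRW2}. To our knowledge, the only case of the problem settled so far is the following.

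\begin{theorem}[Liu, Ren and Wang~\cite{LRW1}]
A $\mathcal K_4^3$-free $3$-graph on $n$ vertices with minimum degree greater than $4n^2/45$ is $3$-partite, and the constant is optimal.
\end{theorem}

We solve the problem for all $\ell$ and $r$. Write $z_+=\max\{z,0\}$ and put
\[
E(a,b)=2ab+(a-b)_+^2,\qquad
\Psi(a,b)=(\ell-r)(a+b-1)+(r-2)\bigl(E(a,b)-a\bigr).
\]

\begin{definition}\label{def:f}
Let $\ell\ge r\ge3$. For $1/2\le\tau\le2$, let $a$ be the unique positive root of the quadratic equation $\Psi(a,\tau a)=0$. Define
\[
f(\tau)=\frac{\binom{\ell-2}{r-1}+\binom{\ell-2}{r-2}a}{\bigl(\ell-2+(2+\tau)a\bigr)^{r-1}},\qquad
\alpha(\ell,r)=\max_{1/2\le\tau\le2}f(\tau),\qquad
\theta(\ell,r)=\max_{1\le\tau\le2}f(\tau).
\]
\end{definition}

Each $f(\tau)$ is the normalized minimum degree of a blowup of $C_5\vee K_{\ell-2}$. For $\tau=1/2$ the five classes of the cycle are equal, while for $\tau\ge1$ two of them are single vertices.

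\begin{theorem}\label{thm:main}
Let $\ell\ge r\ge3$ and $n\ge1$. Every $\mathcal K_{\ell+1}^r$-free $r$-graph $\mathcal H$ on $n$ vertices with $\delta(\mathcal H)>\alpha(\ell,r)n^{r-1}$ is $\ell$-partite. The constant $\alpha(\ell,r)$ is best possible, even for large $n$.
\end{theorem}

Thus the answer to the problem is $\varepsilon=\binom{\ell-1}{r-1}\ell^{1-r}-\alpha(\ell,r)$.

A related question, going back to Erd\H{o}s and Simonovits~\cite{ES}, asks which minimum degree forces a bounded number of parts. For $K_{\ell+1}$-free graphs the threshold is $\frac{2\ell-3}{2\ell-1}n$. This was proved by Thomassen~\cite{T} for $\ell=2$, and by Goddard and Lyle~\cite{GL} and Nikiforov~\cite{N} in general. Our second result is the hypergraph version.

\begin{theorem}\label{thm:chrom}
Let $\ell\ge r\ge3$. For every $\varepsilon>0$ there is a $C$ such that every $\mathcal K_{\ell+1}^r$-free $r$-graph $\mathcal H$ on $n$ vertices with $\delta(\mathcal H)>(\theta(\ell,r)+\varepsilon)n^{r-1}$ is $C$-partite. The constant $\theta(\ell,r)$ is best possible.
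\end{theorem}

The hypergraph chromatic thresholds in~\cite{BBHLM,GW} concern weak colorings and are a different parameter. A manuscript on hypergraphs with clique-free shadows is cited in~\cite{GW}. We have not seen it and cannot rule out an overlap with Theorem~\ref{thm:chrom}.

The graph case suggests that the regular blowup should always be extremal, and that $\alpha>\theta$. Both statements hold for $r\le5$, and both fail in general.

\begin{proposition}\label{prop:values}
Let $\ell\ge r\ge3$.
\begin{itemize}
\item[(a)] If $r\le5$, then $\alpha(\ell,r)=f(1/2)>\theta(\ell,r)$.
\item[(b)] If $\ell\le r+1$, then $\alpha(\ell,r)>\theta(\ell,r)=f(1)$. For $\ell=r$ we have $f(1/2)=\frac45r^{1-r}$, whereas $r^{r-1}\alpha(r,r)\to\sqrt{\mathrm e}/2=0.824\ldots$ as $r\to\infty$.
\item[(c)] There is an absolute constant $\ell_0$ such that $\alpha(\ell,r)=\theta(\ell,r)$ whenever $\ell\ge\ell_0$ and $6\le r\le\ell-2$.
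\end{itemize}
\end{proposition}

For example,
\[
\alpha(\ell,3)=\frac{\binom{\ell-2}2+2(\ell-2)b}{(\ell-2+5b)^2},
\quad\text{where}\quad
b=\frac{11-3\ell+\sqrt{9\ell^2-46\ell+61}}{10}.
\]

The difficulty in proving Theorem~\ref{thm:main} is that symmetrization does not preserve minimum degree when $r\ge3$. We work instead with the largest number of common non-neighbors of two adjacent vertices in the shadow graph. This parameter does not increase when we pass to an induced subgraph, and it gives a sharp bound on the number of cliques (Proposition~\ref{prop:gap}). A pair attaining it then yields a vertex of small degree, either in the pair or among its common neighbors.

Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:main} and~\ref{sec:chrom} prove Theorems~\ref{thm:main} and~\ref{thm:chrom}, each followed by its construction. Section~\ref{sec:values} proves Proposition~\ref{prop:values}, and we close with two problems.

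\section{Preliminaries}\label{sec:prelim}

Fix $\ell\ge r\ge3$, and set
\[
m=\ell-2,\qquad \beta=\frac1{2\ell-1}=\frac1{2m+3}.
\]
A \emph{weighted graph} is a finite graph $G$ with vertex weights $w(v)\ge0$. For $U\subseteq V(G)$, let $w(U)$ be its total weight, and let $k_j(U)$ be the sum of $\prod_{v\in S}w(v)$ over all $j$-cliques $S\subseteq U$. The \emph{support} of $U$ is the set of its vertices of positive weight. We write
\[
k_j(G)=k_j(V(G)),\qquad d(v)=k_{r-1}(N(v)),\qquad \delta_r(G)=\min_v d(v).
\]
Note that $\sum_v w(v)d(v)=rk_r(G)$. Splitting a vertex into two non-adjacent twins changes neither $k_j(G)$ nor the degrees. We use this without comment to choose subsets of a prescribed weight.

The \emph{shadow graph} of an $r$-graph joins two vertices if they lie in a common edge. The following is immediate; see also~\cite[Section 2]{HLYZZ}.

\begin{observation}\label{obs}
Let $G$ be the shadow graph of an $n$-vertex $r$-graph $\mathcal H$, with all weights $1/n$. Then $\mathcal H$ is $\mathcal K_{\ell+1}^r$-free if and only if $G$ is $K_{\ell+1}$-free, and $\mathcal H$ is $k$-partite if and only if $\chi(G)\le k$. Moreover, $\delta(\mathcal H)\le\delta_r(G)n^{r-1}$.
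\end{observation}

We use the symmetrization methods of Zykov~\cite{Z} and Erd\H{o}s~\cite{E} in the following form.

\begin{lemma}\label{lem:sym}
Let $G$ be a weighted graph.
\begin{itemize}
\item[(a)] If every $z\in S$ is non-adjacent to $v$ and has $d(z)\le d(v)$, then moving any part of the weight of $S$ to $v$ does not decrease $k_r(G)$.
\item[(b)] The weight of any set $U$ can be moved onto a clique in its support without decreasing $k_r(G)$.
\item[(c)] If $G$ is $K_{h+1}$-free and has weight at most $hx$, then $k_j(G)\le\binom hjx^j$ for every $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Removing weight $\epsilon_z$ from each $z\in S$ loses at most $\sum\epsilon_zd(z)$ and leaves $d(v)$ unchanged. Adding this weight to $v$ gains $d(v)\sum\epsilon_z$. This proves (a). For (b), while the support of $U$ contains two non-adjacent vertices, use (a) to move all the weight of one to the other. For (c), do the same for $k_j$ with $U=V(G)$, and apply Maclaurin's inequality.
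\end{proof}

We call the procedure in (b) \emph{symmetrizing} $U$. It either does nothing or strictly shrinks the support.

Let $P_j^h(s,c,x)$ be the coefficient of $t^j$ in $(1+st+ct^2)(1+xt)^h$. Thus
\[
P_j^h(s,c,x)=\binom hjx^j+s\binom h{j-1}x^{j-1}+c\binom h{j-2}x^{j-2}.
\]

\begin{lemma}\label{lem:stretch}
Let $h\ge1$ and $x>0$, and let $V(G)=X\cup Y$ be a partition in which $Y$ is $K_{h+1}$-free. Let $G_\kappa$ be obtained by multiplying the weights in $X$ by $\kappa$.
\begin{itemize}
\item[(a)] Suppose that $G$ is $K_{h+2}$-free, $0<a\le x$, $w(Y)\le hx$ and $w(Y)+\frac xaw(X)\le(h+1)x$. Then $k_j(G)\le P_j^h(a,0,x)$ for $j\ge2$.
\end{itemize}
In the next two statements assume that $w(Y)=hx$ and $w(X)=s$.
\begin{itemize}
\item[(b)] If $\kappa\ge1$ and $k_r(G_\kappa)\le P_r^h(\kappa s,\kappa^2c,x)$, then $k_r(G)\le P_r^h(s,c,x)$.
\item[(c)] If $\eta\ge0$ and $k_r(G)\le P_r^h(s,c,x)+\eta$, then the weighted average of $d(y)$ over $y\in Y$ is at most $P_{r-1}^{h-1}(s,c,x)+r\eta/x$.
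\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $\kappa=x/a$. By Lemma~\ref{lem:sym}(c),
\[
\kappa k_j(G)\le k_j(G_\kappa)+(\kappa-1)k_j(Y)
\le\binom{h+1}jx^j+(\kappa-1)\binom hjx^j=\kappa P_j^h(a,0,x).
\]
Next let $N_i$ be the contribution to $k_r(G)$ of the cliques with exactly $i$ vertices in $X$. Then $N_0\le\binom hrx^r$ and $N_1\le s\binom h{r-1}x^{r-1}$. Part (b) follows from
\[
\kappa^2k_r(G)\le k_r(G_\kappa)+(\kappa^2-1)N_0+(\kappa^2-\kappa)N_1,
\]
and part (c) follows from
\[
\sum_{y\in Y}w(y)d(y)\le(r-2)k_r(G)+2N_0+N_1\le hx\,P_{r-1}^{h-1}(s,c,x)+(r-2)\eta.\qedhere
\]
\end{proof}

Now we describe the extremal graphs. Let $G(a,b,x)$ be $C_5\vee K_m$, with weight $x$ on each vertex of $K_m$ and weights
\[
b,\quad \min\{a,b\},\quad (a-b)_+,\quad (a-b)_+,\quad \min\{a,b\}
\]
in order around the cycle. Blowups of this shape also occur in~\cite{LRW3}, for a graph problem involving the maximum degree. The cycle has weight $2a+b$, and its value of $k_2$ is $E(a,b)$. Define
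\begin{gather*}
\Phi(a,b,x)=P_r^m(2a+b,E(a,b),x),\\
D_1(a,x)=P_{r-1}^m(a,0,x),\qquad D_2(a,b,x)=P_{r-1}^{m-1}(2a+b,E(a,b),x).
\end{gather*}
Then $k_r(G(a,b,x))=\Phi$, and the vertices of $K_m$ have degree $D_2$. If $b\ge a/2$, the least degree on the cycle is $D_1$. For $x>0$ we have
\begin{equation}\label{eq:sign}
D_2(a,b,x)-D_1(a,x)=\frac1{r-2}\binom{m-1}{r-3}x^{r-1}\,\Psi(a/x,b/x).
\end{equation}
Consequently, if $a,x>0$, $a/2\le b\le2a$ and $2a+b+mx=1$, then
\begin{equation}\label{eq:bal}
D_1(a,x)=D_2(a,b,x)\quad\text{implies that both equal } f(b/a).
\end{equation}
In particular, $f(1)=D_1(\beta,2\beta)$.

\begin{lemma}\label{lem:theta}
If $0\le a\le b\le2a\le x$ and $2a+b+mx=1$, then $\min\{D_1,D_2\}\le\theta(\ell,r)$.
\end{lemma}

\begin{proof}
Take a point of this compact region at which $\min\{D_1,D_2\}$ is largest. The value there is positive.

Suppose that $D_1<D_2$. Since $\Psi(z,z)\le0$ for $0\le z\le1/2$, we have $b>a$. Decreasing $b$ slightly and increasing $x$ increases $D_1$, a contradiction.

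Suppose that $D_2<D_1$. Since $\Psi(1/2,z)\ge0$ for $z\ge1/2$, we have $2a<x$. Here $D_2$ is the elementary symmetric polynomial of degree $r-1$ in $b$, $2a$ and $m-1$ copies of $x$. Its partial derivative in a smaller variable is at least its partial derivative in a larger one. Hence moving to $(a+\epsilon,b+\epsilon,x-3\epsilon/m)$ increases $D_2$ for small $\epsilon>0$, again a contradiction.

Thus $D_1=D_2>0$. This forces $a>0$, and \eqref{eq:bal} finishes the proof.
\end{proof}

For $0<b<W$, let
\[
M(b,W)=\max\{\Phi(a,b,x): a,x\ge0,\ 2a+b+mx=W\}.
\]

\begin{lemma}\label{lem:max}
This maximum is attained at a unique point $(a',x')$.
\begin{itemize}
\item[(a)] If $b\ge\beta W$, then $x'=2a'$.
\item[(b)] If $b<\beta W$, then $b<a'\le x'\le2a'$. Moreover, at all points of the segment with $a\ge b$ and $x>0$, the difference $D_2-D_1$ has the same sign as $a-a'$. In particular it vanishes at $(a',x')$.
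\end{itemize}
\end{lemma}

\begin{proof}
The derivative of $\Phi$ with respect to $a$ along the segment is $2\bigl(D_1(\max\{a,b\},x)-D_2\bigr)$. For $a\le b$ it has the sign of $x-2a$. For $a\ge b$ it has the sign of $-\Psi(a/x,b/x)$. When $0<z\le y$,
\[
\Psi(y,z)=(\ell-r)(y+z-1)+(r-2)(y^2+z^2-y).
\]
This is negative if $y<1/2$, and positive if $z>1/2$ or $y\ge1$. It is strictly increasing in both variables when $y\ge1/2$.

If $b\ge\beta W$, then $b/x>1/2$ whenever $a>b$, and the point with $x=2a$ has $a\le b$. This gives (a). If $b<\beta W$, then $x>2b$ whenever $a\le b$. Both $a/x$ and $b/x$ increase with $a$, so the derivative changes sign exactly once, at a point with $a>b$ and $1/2\le a/x<1$. This gives (b).
\end{proof}

\begin{lemma}\label{lem:trans}
Let $0<b\le W/\ell$ and $x=(W-b)/(m+1)$. If a $K_{\ell+1}$-free graph $G$ of weight $W$ has a $K_\ell$-free set of weight at least $W-b$, then
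\[
k_r(G)\le P_r^{m+1}(b,0,x)\le M(b,W).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stretch}(a) with $h=m+1$ and $a=b$ to a $K_\ell$-free set $Y$ of weight exactly $W-b$. The second inequality holds because $P_r^{m+1}(b,0,x)=P_r^m(b+x,bx,x)\le\Phi(x/2,b,x)$.
\end{proof}

\section{Minimum degree stability}\label{sec:main}

\subsection{Counting cliques in non-$\ell$-partite graphs}

The \emph{gap} of an edge $uv$ of a weighted graph is the total weight of the vertices adjacent to neither $u$ nor $v$. The main step of the proof is the following bound.

\begin{proposition}\label{prop:gap}
Let $G$ be a $K_{\ell+1}$-free graph of weight $W$ with $\chi(G)>\ell$, and let $0<b\le W/\ell$. If every edge has gap at most $b$, then $k_r(G)\le M(b,W)$.
\end{proposition}

We will transform $G$ until either Lemma~\ref{lem:trans} or the next lemma applies.

\begin{lemma}\label{lem:path}
Let $G$ be a $K_{\ell+1}$-free graph of weight $W>b>0$. Suppose that $A,B,Y$ are disjoint sets such that $A$ and $B$ are independent, $Y$ is $m$-colorable, $w(A)=b$ and $w(B)\le b$. If every positive-weight neighbor of a vertex of $A$ lies in $B\cup Y$, then $k_r(G)\le M(b,W)$.
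\end{lemma}

\begin{proof}
Delete the vertices of weight zero, and do the same with every vertex emptied by a symmetrization. Symmetrize $A$, $B$ and each color class of $Y$. Each of these sets now has at most one vertex; write $A=\{z_1\}$.

Next symmetrize $N(z_1)$, so that it becomes a clique. If this clique has $m+1$ vertices, then nothing was moved, and it contains a vertex $z_2$ of weight at most $b$. Otherwise, add a vertex $z_2$ of weight zero joined to $\{z_1\}\cup N(z_1)$. In both cases the graph is $K_{\ell+1}$-free.

Finally symmetrize $V(G)\setminus\{z_1,z_2\}$, obtaining a clique $Q$. The sets
\[
N(z_1)\cap Q\subseteq N(z_2)\cap Q\subseteq Q
\]
have at most $m$, $m+1$ and $m+2$ vertices, respectively. Pad $Q$ to $m+2$ vertices using vertices of weight zero. We can then choose distinct $z_3,z_4\in Q$ with $z_3,z_4\notin N(z_1)$ and $z_4\notin N(z_2)$. So $G$ is contained in the join of $K_m$ with the path $z_1z_2z_3z_4$.

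Let this $K_m$ have weight $mx$, let the path have weight $2a+b$, and put $y=w(z_3)$. By Lemma~\ref{lem:sym}(c), $k_r(G)\le P_r^m(2a+b,c,x)$, where
\[
c=b\,w(z_2)+y(2a-y),\qquad w(z_2)\le\min\{b,2a-y\}.
\]
It remains to check that $c\le E(a,b)$. If $a\ge b$, then $c\le b^2+a^2=E(a,b)$. If $a\le b$ and $y\le2a-b$, then $c\le b^2+(2a-b)b=2ab$. If $y\ge2a-b$, then $c\le(b+y)(2a-y)\le2ab$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Every operation below preserves the total weight and $K_{\ell+1}$-freeness, and does not decrease $k_r$. The first step is degree majorization, as in Kang and Pikhurko's work~\cite{KP} on the largest non-$\ell$-partite $K_{\ell+1}$-free graphs.

\medskip\noindent\textbf{Step 1.}
We maintain a partition $V(G)=R\cup U$ such that $R$ is a clique completely joined to $U$, the weights in $U$ are the original ones, and $\chi(G[U])>\ell-|R|$. Since $G[U]$ is $K_{\ell-|R|+1}$-free, this forces $\ell-|R|\ge2$. Initially $R=\emptyset$.

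Choose $v\in U$ with $d(v)$ maximum. If $\chi(G[U\cap N(v)])>\ell-|R|-1$, move all the weight of $U\setminus N(v)$ to $v$ and delete the other vertices of that set. Replace $(R,U)$ by $(R\cup\{v\},U\cap N(v))$ and repeat.

When this stops, $U\cap N(v)$ is $k$-colorable, where $k=\ell-|R|-1\ge1$. Choose disjoint independent sets $V_1,\dots,V_k\subseteq U$ whose union $H$ contains $U\cap N(v)$ and is maximal. Put $J=U\setminus H$.

By maximality, each $z\in J$ has a neighbor $z_j$ in each $V_j$. No vertex of $V_j\setminus N(z)$ is adjacent to $z$ or $z_j$. Hence
\begin{equation}\label{eq:miss}
w(V_j\setminus N(z))\le b\qquad\text{for all } z\in J \text{ and } j\in[k].
\end{equation}
Since $\chi(G[U])>k+1$, the graph $G[J]$ has an edge. The gap of that edge shows that the isolated vertices of $G[J]$ have total weight at most $b$.

\medskip\noindent\textbf{Step 2.}
Add a twin $v^*\notin R\cup U$ of $v$, with weight zero. Then $N(v^*)\subseteq R\cup H$, and $d(z)\le d(v^*)$ for all $z\in J$. If $w(J)\le b$, move all the weight of $J$ to $v^*$. The set $R\cup H$ is $(\ell-1)$-colorable, so we are done by Lemma~\ref{lem:trans}.

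Otherwise, move weight exactly $b$ from $J$ to $v^*$, including all the weight of the isolated vertices of $G[J]$. Then symmetrize $J$. Let $u$ be a vertex in the resulting support of $J$. It has a neighbor $u'\in J$, possibly of weight zero. No weight in $H$ has changed, so \eqref{eq:miss} still holds.

From now on the weight of $v^*$ remains $b$. If we reach a stage at which some $V_j$ has weight at most $b$, then we are done by Lemma~\ref{lem:path}, with
\[
A=\{v^*\},\qquad B=V_j,\qquad Y=R\cup(H\setminus V_j).
\]
Here $Y$ can be colored with $|R|+k-1=m$ colors. There are two cases.

\medskip\noindent\textbf{Case 1.} Every $z\in H\setminus N(u)$ has $d(z)\le d(u)$.

Move all the weight of $H\setminus N(u)$ to $u$, and symmetrize $H\cap N(u)\cap N(u')$. The support of this last set forms a clique together with $R\cup\{u,u'\}$. It therefore has at most $k-1$ vertices and misses some $V_j$. All the weight of $V_j$ now lies in $V_j\setminus N(u')$, where no vertex has gained weight. By \eqref{eq:miss}, $w(V_j)\le b$, and we are done.

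\medskip\noindent\textbf{Case 2.} For some $i$, there is a $z\in V_i\setminus N(u)$ with $d(z)>d(u)$.

Move weight from $u$ to $z$ until $w(u)=0$ or $w(V_i\setminus N(u))=b$. Then symmetrize $U\cap N(u)$, and let $S$ be its support. We still have $w(V_j\setminus N(u))\le b$ for every $j$. So if $S$ misses some $V_j$, then $w(V_j)\le b$ and we are done.

Suppose that $S$ meets every $V_j$. Since $R\cup\{u\}\cup S$ is a clique, $|S|\le k$, and hence $S\subseteq H$. After Step 2 the support of $J$ was contained in $\{u\}\cup N(u)$. Therefore no vertex of $J\setminus\{u\}$ now has positive weight.

If $w(u)=0$, then $R\cup H$ has weight $W-b$, and Lemma~\ref{lem:trans} applies. Otherwise $w(V_i\setminus N(u))=b$, and Lemma~\ref{lem:path} applies with
\[
A=V_i\setminus N(u),\qquad B=\{v^*\},\qquad Y=R\cup(H\setminus V_i).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G$ be a $K_{\ell+1}$-free graph of weight $1$, and let $uu'$ be an edge with gap $g$. Put
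\[
Y=N(u)\cap N(u'),\qquad X=V(G)\setminus Y,\qquad w(Y)=mx,\qquad w(X)=s.
\]
Then $Y$ is $K_{m+1}$-free and $N(u)$ is $K_{m+2}$-free. By symmetry we may assume that $w(N(u)\setminus Y)\le(s-g)/2$.

For any $a\ge(s-g)/2$, Lemma~\ref{lem:stretch}(a) applied to $G[N(u)]$ gives
\begin{align}
d(u)&\le D_1(a,x)&&\text{if } 0<a\le x,\label{eq:rim1}\\
d(u)&\le D_1(a',x')&&\text{if } 0<a'\le a,\ \ a'\le x'\le2a',\ \ 2a'+mx'=2a+mx.\label{eq:rim2}
\end{align}
For \eqref{eq:rim2}, the hypotheses of that lemma hold because $x\le x'$ and
\[
mx+\frac{x'}{a'}a=(m+1)x'-\Bigl(2-\frac{x'}{a'}\Bigr)(a-a')\le(m+1)x'.
\]

We first treat large gaps, in a form that will also serve in Section~\ref{sec:chrom}.

\begin{lemma}\label{lem:large}
Suppose that $g\ge\beta$. Let $F$ be a spanning subgraph of $G$ with $k_r(F)\ge k_r(G)-\eta$ that satisfies one of the following conditions.
\begin{itemize}
\item[(i)] $\chi(F)>\ell$, and every edge of $F$ has gap at most $g$ in $F$.
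\item[(ii)] $F$ has a $K_\ell$-free set of weight at least $1-g$.
\end{itemize}
Then $\delta_r(G)\le\theta(\ell,r)+r\ell\eta$.
\end{lemma}

\begin{proof}
Put $b=\min\{g,s/2\}$ and $a=(s-b)/2$. Then $a\ge(s-g)/2$, $0<b\le2a$ and $2a+b+mx=1$. Either $b=g\ge\beta$ or $b=2a$.

\medskip\noindent\textbf{Case 1.} $2a\ge x$.

If $b=2a$, then $1\le\ell b$. So $b\ge\beta$ in either case. The number $a'=(1-b)/(2m+2)$ is at most $\beta$ and at most $a$. By \eqref{eq:rim2},
\[
d(u)\le D_1(a',2a')\le D_1(\beta,2\beta)=f(1)\le\theta(\ell,r).
\]

\noindent\textbf{Case 2.} $2a<x$.

If $b\ge\beta$, then $(2m+2)a<1-b\le(2m+2)b$. So in either case $a\le b\le2a<x$, and in particular $x>1/\ell$.

Let $F_\kappa$ be obtained from $F$ by multiplying the weights in $X$ by $\kappa=x/(2a)$. Its weight is $W=\kappa b+(m+1)x$. Since $x/2\le\kappa b\le x$, we have $\beta W\le\kappa b\le W/\ell$. We claim that
\[
k_r(F_\kappa)\le M(\kappa b,W)=\Phi(x/2,\kappa b,x)=P_r^m\bigl(\kappa s,\kappa^2E(a,b),x\bigr).
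\]
The first equality is Lemma~\ref{lem:max}(a). The weight of every set has grown by a factor of at most $\kappa$. So if $b=g$, the inequality follows from Proposition~\ref{prop:gap} under (i), and from Lemma~\ref{lem:trans} under (ii). If $b=2a$, then $W=\ell x$ and the right side is $\binom\ell rx^r$, so it follows from Lemma~\ref{lem:sym}(c).

Lemma~\ref{lem:stretch}(b) now gives $k_r(F)\le\Phi(a,b,x)$, and so $k_r(G)\le\Phi(a,b,x)+\eta$. By Lemma~\ref{lem:stretch}(c), $\delta_r(G)\le D_2(a,b,x)+r\ell\eta$. By \eqref{eq:rim1}, $\delta_r(G)\le D_1(a,x)$. Lemma~\ref{lem:theta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Observation~\ref{obs}, it suffices to show that $\chi(G)>\ell$ implies $\delta_r(G)\le\alpha(\ell,r)$. Choose the edge $uu'$ so that its gap $g$ is maximum.

Let $b^*,x^*>0$ satisfy $5b^*+mx^*=1$ and $\Psi(2b^*/x^*,b^*/x^*)=0$. Every vertex of $G(2b^*,b^*,x^*)$ has degree $f(1/2)$. Since $\Psi(2z,z)>0$ for $z>1/2$, we have $x^*\ge2b^*$, and hence $b^*<\beta$. We distinguish three cases.

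\medskip\noindent\textbf{Case 1.} $g\ge\beta$.

Lemma~\ref{lem:large}, with $F=G$ and $\eta=0$, gives $\delta_r(G)\le\theta(\ell,r)\le\alpha(\ell,r)$.

\medskip\noindent\textbf{Case 2.} $g\le b^*$.

By Proposition~\ref{prop:gap} and Lemma~\ref{lem:max}(b),
\[
\delta_r(G)\le rk_r(G)\le rM(b^*,1)=r\Phi(2b^*,b^*,x^*)=f(1/2).
\]

\noindent\textbf{Case 3.} $b^*<g<\beta$.

Let $(a',x')$ be the point given by Lemma~\ref{lem:max}(b) for $b=g$ and $W=1$. The point of that segment with first coordinate $2g$ has second coordinate $x_0=(1-5g)/m$, and $0<x_0<x^*$. Thus $g/x_0>b^*/x^*$, which gives $\Psi(2g/x_0,g/x_0)>0$. It follows that $g<a'<2g$. By \eqref{eq:bal},
\[
D_1(a',x')=D_2(a',g,x')=f(g/a')\le\alpha(\ell,r).
\]

Put $a=(s-g)/2$, so that $2a+mx=2a'+mx'$. If $a'\le a$, then $d(u)\le D_1(a',x')$ by \eqref{eq:rim2}. If $a'>a$, then $Y$ has a subset $Y'$ of weight $mx'$. Proposition~\ref{prop:gap} gives $k_r(G)\le\Phi(a',g,x')$, so Lemma~\ref{lem:stretch}(c), applied to $Y'$ and its complement, gives $\delta_r(G)\le D_2(a',g,x')$. In both cases $\delta_r(G)\le\alpha(\ell,r)$.
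\end{proof}

\subsection{Tightness of Theorem~\ref{thm:main}}\label{sub:tight}

Choose $\tau$ with $f(\tau)=\alpha(\ell,r)$. Rescaling the root in Definition~\ref{def:f} gives positive $a,b,x$ with
\[
b=\tau a,\qquad 2a+b+mx=1,\qquad D_1(a,x)=D_2(a,b,x)=f(\tau).
\]
Form an $n$-vertex blowup of $G(a,b,x)$ in which a vertex of weight $y$ becomes a nonempty class of $yn+O(1)$ vertices. Let $\mathcal H$ consist of its $r$-cliques.

Every edge of the blowup lies in an $\ell$-clique, so the blowup is the shadow graph of $\mathcal H$. It is $K_{\ell+1}$-free and has chromatic number $\ell+1$. Hence $\mathcal H$ is $\mathcal K_{\ell+1}^r$-free and not $\ell$-partite, and $\delta(\mathcal H)\ge\alpha(\ell,r)n^{r-1}-O(n^{r-2})$.

\section{A bounded number of parts}\label{sec:chrom}

\subsection{Proof of Theorem~\ref{thm:chrom}}

The next lemma classifies vertices by their neighborhoods in a regular partition. This idea comes from \L uczak~\cite{L}.

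\begin{lemma}\label{lem:reg}
For every $\eta>0$ there is a $C$ with the following property. Every $n$-vertex $K_{\ell+1}$-free graph $G$ with $\chi(G)>C$ has an edge $uu'$ and a spanning subgraph $F$, obtained by deleting at most $\eta n^2$ edges, in which $N_G(u)\cup N_G(u')$ is $K_\ell$-free.
\end{lemma}

\begin{proof}
We use Szemer\'edi's regularity lemma and the embedding lemma; see~\cite{KS}. Put $\rho=\eta/8$. By the embedding lemma, the following holds for sufficiently small $\gamma\le\rho$: if $\ell$ disjoint sets are pairwise $\gamma$-regular with density at least $\rho$, then any subsets of them of relative size at least $\rho$ together span a $K_\ell$. By the regularity lemma, there is a $t_0$ such that every graph on at least $t_0$ vertices has an equipartition $Z_1,\dots,Z_t$, with $1/\gamma\le t\le t_0$, in which at most $\gamma t^2$ pairs are not $\gamma$-regular.

Take $C=2^{t_0}$ and such a partition of $G$. Let $I(v)=\{i:|N(v)\cap Z_i|\ge\rho|Z_i|\}$. Since $\chi(G)>C$, there is an edge $uu'$ with $I(u)=I(u')$; call this set $I$. Delete the edges inside parts, in irregular pairs and in pairs of density less than $\rho$. Also delete all edges at the at most $2\rho n$ vertices of $N(u)\cup N(u')$ outside $\bigcup_{i\in I}Z_i$. This removes at most $(5\gamma+3\rho)n^2\le\eta n^2$ edges.

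A remaining $K_\ell$ in $N_G(u)\cup N_G(u')$ would give $\ell$ parts indexed by $I$ that are pairwise regular with density at least $\rho$. Then $N_G(u)$ would contain a $K_\ell$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chrom}]
Put $\eta=\varepsilon/(r\ell)$, and take $C$ from Lemma~\ref{lem:reg}. Suppose that the shadow graph $G$ has $\chi(G)>C$. Give its vertices weight $1/n$, let $uu'$ and $F$ be as in the lemma, and let $g$ be the gap of $uu'$ in $G$. Then $k_r(F)\ge k_r(G)-\eta$, and $F$ has a $K_\ell$-free set of weight $1-g$.

If $g\ge\beta$, then $\delta_r(G)\le\theta(\ell,r)+\varepsilon$ by Lemma~\ref{lem:large}.

If $g<\beta$, choose a set $Y'$ of weight $1-\beta=2\beta(m+1)$ that is $K_\ell$-free in $F$. Lemma~\ref{lem:trans} gives $k_r(F)\le P_r^{m+1}(\beta,0,2\beta)$. By Lemma~\ref{lem:stretch}(c), the weighted average of $d_F$ over $Y'$ is at most $D_1(\beta,2\beta)=f(1)$. Since $\sum_vw(v)(d_G(v)-d_F(v))\le r\eta$, we obtain
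\[
\delta_r(G)\le f(1)+\frac{r\eta}{1-\beta}\le\theta(\ell,r)+\varepsilon.
\]
By Observation~\ref{obs}, both cases contradict the assumption on $\delta(\mathcal H)$.
\end{proof}

\subsection{Tightness of Theorem~\ref{thm:chrom}}

We adapt Hajnal's construction from~\cite{ES}. Choose $a,b,x$ as in Section~\ref{sub:tight}, now with $\tau\ge1$ and $f(\tau)=\theta(\ell,r)$. Given $C$, take an integer $N>C$.

Let $U$ be the Kneser graph on the $N$-subsets of $[2N+C]$, in which disjoint sets are adjacent. It is triangle-free, and its chromatic number is $C+2$ by Lov\'asz's theorem~\cite{Lo}. Add an independent set $B$ of size $2an+O(1)$, split as equally as possible into $B_1,\dots,B_{2N+C}$. Join each $S\in U$ to $\bigcup_{i\in S}B_i$. Add an independent set $A$ of size $bn+O(1)$ completely joined to $B$. The graph so far is triangle-free.

Take its join with a complete $m$-partite graph with parts of size $xn+O(1)$, so that there are $n$ vertices in total. Let $\mathcal H$ consist of all $r$-cliques. Then $\mathcal H$ is $\mathcal K_{\ell+1}^r$-free. Its shadow graph contains $U$, so it is not $C$-partite.

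As $n\to\infty$, the degrees divided by $n^{r-1}$ tend to $D_1(2a,x)$ on $A$, to $D_1(b,x)$ on $B$, and to $D_2(a,b,x)$ on the $m$ added parts. All three are at least $\theta(\ell,r)$. On $U$ they tend to $D_1\bigl(2aN/(2N+C),x\bigr)$, which is arbitrarily close to $\theta(\ell,r)$ when $N$ is large. Hence no smaller constant works in Theorem~\ref{thm:chrom}.

\section{Comparing the two thresholds}\label{sec:values}

In this section we prove Proposition~\ref{prop:values}. Put $p=(r-2)/m$ and $q=1-p=(\ell-r)/m$. Write $s=2a+b$ and $E=E(a,b)$. Definition~\ref{def:f} concerns the curve
\[
qs+pE=a+q,\qquad a>0,\qquad a/2\le b\le2a.
\]
The partial derivatives of $E$ are $E_a=2\max\{a,b\}$ and $E_b=2\min\{a,b\}$. The function $\Psi$ is negative when $a,b<1/2$ and positive when $a,b>1/2$. So on the curve $|a-b|\le\min\{a,b\}\le1/2\le\max\{a,b\}$, and
\begin{equation}\label{eq:slope}
-\frac{db}{da}=\frac{q+p(E_a-1)}{q+pE_b}\in[q,1].
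\end{equation}

We use $a$ as the parameter, but $f(1)$ and $f(1/2)$ continue to refer to values of $\tau$. The ratio $\tau$ decreases with $a$. It equals $1$ at $a=1/2$, and $1/2$ at the right endpoint $a_1$. For $a\ge1/2$, \eqref{eq:slope} gives $b\ge1-a$, and the equation of the curve then gives $E\le a$. It follows that $2/3\le a_1\le4/5$, and that $b\ge1/3$ and $s\le2$ throughout.

Differentiating, and using $aE_a+bE_b=2E$ and the equation of the curve, we obtain
\[
\frac{d}{da}\log f=(r-1)\,\omega\,\Sigma,
\]
where
\[
\omega=\frac1{(\ell-r+(r-1)a)(q+pE_b)(m+s)},\qquad \Sigma=q+pE-(r-2)T,
\]
and
\[
T=\begin{cases}
q(3a-2b)+pa(4a-2b-1),& a\le1/2,\\
(2b-a)\bigl(q+p(2a-1)\bigr),& a\ge1/2.
\end{cases}
\]
For $a\le1/2$ we have $b\ge1/2$, and hence
\begin{equation}\label{eq:left}
\Sigma\ge q+pa-(r-2)q(3a-1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
(a) Let $r\le5$. For $a\ge1/2$ put $y=2b-a$. Then $0\le y\le1-a$ and $E\ge a^2+(1-a)^2$, so
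\begin{equation}\label{eq:right}
\Sigma\ge q\bigl(1-(r-2)y\bigr)+p(8a^2-11a+4).
\end{equation}
The quadratic is always positive. If $r\le4$, then \eqref{eq:left} and \eqref{eq:right} give $\Sigma>0$ everywhere.

If $r=5$ and $\ell\le8$, then $p\ge q$. The right sides of \eqref{eq:left} and \eqref{eq:right} are at least
\[
q(4-8a)+(p-q)a\qquad\text{and}\qquad 2q(2a-1)^2+(p-q)(8a^2-11a+4),
\]
respectively. So $\Sigma>0$ for $a\ne1/2$.

Now let $r=5$ and $\ell\ge9$, so that $q\ge4/7$. We have $\Sigma\ge q(4-9a)$ for $a\le1/2$, and $\Sigma\ge q(1-3y)$ for $a\ge1/2$. By \eqref{eq:slope}, $15/7\le-dy/da\le3$. Thus the negative part of $\Sigma$ is supported in $[4/9,a_1]$, and its integral is at most
\[
q\left(\frac1{72}+\frac7{15}\cdot\frac1{24}\right)=\frac q{30}.
\]
On the final interval, where $y<1/3$, the function $\Sigma$ is positive and has integral at least $q/18$. On $[4/9,a_1]$, the three factors of $1/\omega$ vary by ratios of at most $5/4$, $7/6$ and $9/8$. Their product is less than $30/18$, so $\int_a^{a_1}\omega\Sigma>0$ for every $a<a_1$.

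In all cases $f$ has its unique maximum at $\tau=1/2$, which proves (a).

\medskip
(b) Let $\ell\le r+1$. For $a\le1/2$ we have $3a-1\le a$, and $(r-2)q=(\ell-r)p$. So \eqref{eq:left} gives $\Sigma\ge q+(r+1-\ell)pa>0$, including at $a=1/2$. Hence $\theta(\ell,r)=f(1)<\alpha(\ell,r)$.

For $\ell=r$ the curve does not depend on $r$. Its right endpoint has $a=4/5$ and $s=2$, which gives the value of $f(1/2)$. As $r\to\infty$, $r^{r-1}f$ tends uniformly to $a\mathrm e^{2-s}$. For $a\ge1/2$ the logarithmic derivative of this limit is $(2a-1)\bigl(\frac1{2b}-\frac1a\bigr)\le0$. Its maximum there is therefore $\sqrt{\mathrm e}/2$, attained at $a=b=1/2$.

\medskip
(c) First let $r$ be large and $\ell\ge r+2$, so that $q\ge2/r$. On $[0.5,0.55]$ we have $2b-a\ge0.35$ and $E\le0.55$. Hence
\[
\Sigma\le0.55-q(0.35r-1.7)<0.
\]
On $[0.55,a_1]$ we have $2b-a\ge a_1-a$ and $q+p(2a-1)\ge0.1$, so
\[
\Sigma\le1-(r-2)(a_1-a)/10.
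\]
Thus $\Sigma\le-1$ on $[0.55,0.6]$. Within $[1/2,a_1]$ it can be positive only on a final interval of length $10/(r-2)$, where it is at most $1$. The function $\omega$ varies by a factor of at most $\frac85\cdot\frac32\cdot\frac65<3$ on $[1/2,a_1]$. So there is an absolute constant $r_0$ such that $f\le f(1)$ on this interval whenever $r\ge r_0$ and $\ell\ge r+2$. For these pairs $\alpha(\ell,r)=\theta(\ell,r)$.

It remains to fix $6\le r<r_0$ and let $\ell\to\infty$. The curve tends to the segment $a+b=1$ with $1/3\le a\le2/3$, and $m^2\omega\to1$. Therefore, uniformly,
\[
\frac{m^2}{r-1}\log\frac f{f(1)}=L(a)+o(1),
\]
where $L(1/2)=0$ and
\[
L'(a)=\begin{cases}
1-(r-2)(5a-2),& a\le1/2,\\
1-(r-2)(2-3a),& a\ge1/2.
\end{cases}
\]
On $[1/2,2/3]$ the function $L$ is convex, and $L(2/3)=(6-r)/24\le0$. So $L\le0$ there. Since $L'(1/2)<0$, it is positive at some point of $(1/3,1/2)$. For large $\ell$ the maximum of $f$ is thus attained at some $\tau>1$. Only finitely many values of $r$ are involved, so (c) follows.
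\end{proof}

\section{Concluding Remarks}

The proofs use an $r$-graph only through its shadow graph. They therefore also give the sharp forms of Theorem~\ref{thm:AES} and of the chromatic threshold for $K_{\ell+1}$-free graphs in which every vertex lies in many copies of $K_r$.

For graphs, Goddard and Lyle~\cite{GL} and Nikiforov~\cite{N} showed that $\ell+2$ colors suffice above the chromatic threshold. When $\alpha(\ell,r)=\theta(\ell,r)$, Theorem~\ref{thm:main} shows that $\ell$ parts suffice. In the other cases our bound comes from the regularity lemma.

\begin{problem}
Is every $n$-vertex $\mathcal K_{\ell+1}^r$-free $r$-graph with minimum degree greater than $\theta(\ell,r)n^{r-1}$ necessarily $(\ell+2)$-partite?
\end{problem}

The \emph{expansion} of $K_{\ell+1}$ is the member of $\mathcal K_{\ell+1}^r$ obtained by adding $r-2$ private vertices to each edge. If only this $r$-graph is forbidden, the shadow graph may contain $K_{\ell+1}$, and our upper bounds no longer apply directly.

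\begin{problem}
Determine the minimum degree that forces an $r$-graph without the expansion of $K_{\ell+1}$ to be $\ell$-partite.
\end{problem}

\end{document}
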